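\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, fullpage, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ab}{{\bf a}{\bf b}}
\newcommand{\cd}{{\bf c}{\bf d}}
\newcommand{\Rrr}{{\mathbb R}}
\newcommand{\Eee}{{\mathbb E}}
\newcommand{\fmid}{f_{\mathrm{mid}}}

\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\Pyr}{Pyr}

\begin{document}

\title{An Entropy View of the Flags of a Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the number of complete flags of a convex $d$-dimensional
polytope is at most a constant, depending only on $d$, times the
$4/3$ power of its number of middle-dimensional faces.
B\'ar\'any asked for a bound linear in the number of faces, and the
best exponent previously available in all dimensions was $2$.
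The same bound follows for all flag numbers, for the coefficients of
the $\cd$-index and for the Major MacMahon polynomial.
The proof rests on an entropy form of the Upper Bound Theorem.
It shows that the middle face of a random flag carries, up to a
lower order term, at least three quarters of the entropy of the flag.
This fraction is best possible.
\end{abstract}

\section{Introduction}

In 1913 MacMahon~\cite{MacMahon} found that the major index on the
symmetric group has the generating function
$[n]! = [1] \cdot [2] \cdots [n]$, where $[i] = 1 + q + \cdots + q^{i-1}$.
A century later Ehrenborg and Readdy~\cite{Ehrenborg_Readdy}
attached such a polynomial to every graded poset, by applying their
Major MacMahon map $\Theta$ to the $\ab$-index $\Psi$.
For a convex $d$-dimensional polytope $P$ with flag $h$-vector $(h_{S})$
it is
$$ \Theta(\Psi(P))
   = \sum_{S \subseteq \{1, \ldots, d\}} h_{S} \cdot q^{\sum_{i \in S} i} . $$
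They showed that for a simplicial polytope this polynomial is $[d]!$
times the $h$-polynomial, so that the face numbers determine it.
For a general polytope it is not even known how far the face numbers
control its size. Its value at $q=1$ is the number $\fl(P)$ of
{\em complete flags} of $P$, that is, of maximal chains of faces.
Let $N(P)$ be the number of non-empty faces.
B\'ar\'any asked whether
$$ \fl(P) \leq c_{d} \cdot N(P) $$
for a constant $c_{d}$ depending only on the dimension;
see~\cite{Kalai}.

The answer is positive for $d \leq 4$. The first bound with an exponent
independent of $d$ is recent.
Bondarenko and Poliakova~\cite{Bondarenko_Poliakova} proved that
$\fl(P) \leq d! \cdot N(P)^{4}/(6\sqrt{3})^{d}$,
and they note that a modification of their argument gives the
exponent $2$. In dimension $5$ they obtain the exponent $4/3$ from the
Szemer\'edi--Trotter theorem.

The exponent $2$ is a natural barrier.
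The lattice of subspaces of ${\mathbb F}_{q}^{2k}$ has on the order of
$q^{k^{2}}$ elements, whereas its number of maximal chains is MacMahon's
polynomial $[2k]!$, which has degree $2k^{2}-k$.
Hence no argument that also applies to these lattices can give an
exponent below $2$ uniformly in the dimension.

We pass this barrier. Let $\fmid(P)$ be the number of faces of $P$
of dimension $\lfloor (d-1)/2 \rfloor$ or $\lceil (d-1)/2 \rceil$.
Our main result, Theorem~\ref{theorem_main}, is that every convex
$d$-dimensional polytope satisfies
\begin{equation}
   \fl(P) \leq c_{d} \cdot \fmid(P)^{4/3} .
\label{equation_main}
\end{equation}
We do not reach the exponent $1$ of B\'ar\'any's question.

As in~\cite{Bondarenko_Poliakova}, we average logarithms of flag counts
over all flags. The new ingredient is
Theorem~\ref{theorem_entropy_upper_bound}. It states that, up to a
logarithmic error, the entropy of the facet in a random flag is at most
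$d/2$ times the mutual information between this facet and the vertex of
the flag. In a projective space over a large finite field the factor
is $d$. The saving of one half comes from convexity, in the same way as
the exponent $\lfloor d/2 \rfloor$ in McMullen's Upper Bound
Theorem~\cite{McMullen}.

\section{Chain enumeration and entropy}

Let $P$ be a convex polytope of dimension $d$ and set $n = d+1$.
The {\em rank} of a face is its dimension plus one, so the face lattice
of $P$ is graded of rank $n$. We use three standard facts;
see~\cite[Section~2.2]{Ziegler}.
An interval of rank $\ell$ in this lattice is the face lattice of a
polytope of dimension $\ell-1$.
An interval of rank $2$ has exactly two middle elements.
Finally, reversing the order gives the face lattice of the polar
polytope $P^{*}$.
For faces $F \subseteq G$ let $\fl(F,G)$ be the number of maximal chains
in the interval $[F,G]$. Thus $\fl(F,F) = 1$ and
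$\fl(\emptyset,P) = \fl(P)$.

All logarithms are natural.
For a random variable $X$ with finitely many values and
distribution~$p$, the {\em entropy} is $H(X) = \Eee[-\log p(X)]$.
For any positive weights $w(x)$ on the values, Jensen's inequality gives
\begin{equation}
   H(X) \leq \Eee[-\log w(X)] + \log \sum_{x} w(x) .
\label{equation_Gibbs}
\end{equation}
In particular, $H(X)$ is at most the logarithm of the number of values.
The {\em mutual information} of two such variables is
$$ I(V;X) = \Eee\left[ \log \frac{p(V,X)}{p(V) \cdot p(X)} \right] , $$
and it satisfies $0 \leq I(V;X) \leq H(X)$.
For these facts, see~\cite[Chapter~2]{Cover_Thomas}.

A {\em random flag} of $P$ is a chain
$\emptyset = C_{0} \subset C_{1} \subset \cdots \subset C_{n} = P$
chosen uniformly among all complete flags.
We call $C_{1}$ its {\em vertex} and $C_{n-1}$ its {\em facet}.
For $0 \leq a \leq b \leq n$ define
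\begin{align*}
M(a,b) & = \Eee[\log \fl(C_{a},C_{b})] , \\
D(a,b) & = M(a,b) - M(a,b-1)  && \text{if $b-a \geq 1$,} \\
J(a,b) & = D(a,b) - D(a+1,b)  && \text{if $b-a \geq 2$.}
\end{align*}
Note that $M(0,n) = \log \fl(P)$, that $D(a,a+1) = 0$
and that $D(a,a+2) = \log 2$.

\begin{theorem}
Let $b-a \geq 2$, and let $V$ and $X$ be the vertex and the facet of a
random flag of the interval $[C_{a},C_{b}]$.
Then $D(a,b)$ and $J(a,b)$ are the averages over the pair $(C_{a},C_{b})$
of $H(X)$, respectively $I(V;X)$. In particular, both are non-negative.
Furthermore, for $0 < k < n$ we have
\begin{equation}
   H(C_{k}) = M(0,n) - M(0,k) - M(k,n) = \sum_{a < k < b} J(a,b) .
\label{equation_cut}
\end{equation}
\label{theorem_identities}
\end{theorem}
\begin{proof}
Given $C_{a} = F$ and $C_{b} = G$, the part of the flag between these
faces is a random flag of $[F,G]$.
The probabilities of the events $V=v$, of $X=x$, and of both when
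$v \subseteq x$, are
$$ \frac{\fl(v,G)}{\fl(F,G)} , \qquad
   \frac{\fl(F,x)}{\fl(F,G)}  \qquad \text{and} \qquad
   \frac{\fl(v,x)}{\fl(F,G)} . $$
Taking logarithms and expectations, the average of $H(X)$ is
$M(a,b) - M(a,b-1)$, and the average of $I(V;X)$ is
\begin{equation}
   M(a,b) - M(a,b-1) - M(a+1,b) + M(a+1,b-1) = J(a,b) .
\label{equation_J}
\end{equation}
The probability that $C_{k} = F$ is
$\fl(\emptyset,F) \cdot \fl(F,P)/\fl(P)$, which gives the first equality
in~\eqref{equation_cut}.
Its middle expression equals $\sum_{b > k} (D(0,b) - D(k,b))$,
and $D(0,b) - D(k,b)$ is the telescoping sum $\sum_{a<k} J(a,b)$.
\end{proof}

Next we show that the vertex of a random flag cannot concentrate on a
small affine subspace. The sequence of exchanges in the proof also
appears in~\cite[Proposition~C]{Bondarenko_Poliakova};
see also~\cite{Faifman_Vernicos_Walsh}.

\begin{theorem}
Let $V$ be the vertex of a random flag of a polytope $Q$ of rank $m$.
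If $A$ is the affine hull of at most $r$ points, then
$$ \Pr(V \in A) \leq r/m . $$
\label{theorem_spread}
\end{theorem}
\begin{proof}
For $1 \leq j \leq m-1$ let $\sigma_{j}$ replace the face of rank $j$ in
a flag by the other face lying between its two neighbors.
This is an involution on the complete flags of $Q$.
Given a flag $C$ and $1 \leq i \leq m$, apply
$\sigma_{i-1}, \sigma_{i-2}, \ldots, \sigma_{1}$ in this order,
and let $v_{i}$ be the vertex of the resulting flag.
Since we have applied a bijection, $v_{i}$ has the same distribution
as $V$.

We claim that $v_{i}$ lies in $C_{i}$ but not in $C_{i-1}$.
The first assertion holds since $C_{i}$ is never exchanged,
and the second is trivial for $i=1$.
For $i \geq 2$ let $C'_{i-1}, \ldots, C'_{1}$ be the new faces.
The face $C'_{i-1}$ is not contained in $C_{i-1}$.
For $j \leq i-2$ the face $C'_{j+1}$ is the join of $C_{j}$ and $C'_{j}$.
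Hence if $C'_{j}$ were contained in $C_{i-1}$, so would be $C'_{j+1}$.
The claim follows by downward induction on $j$.

A face is the intersection of $Q$ with its affine hull, so the claim
shows that $v_{1}, \ldots, v_{m}$ are affinely independent.
At most $r$ of them lie in $A$. Taking expectations gives
$m \cdot \Pr(V \in A) \leq r$.
\end{proof}

\section{Greedy bases}

Fix a linear order on the vertices of the $d$-dimensional polytope $P$.
The {\em greedy basis} $B(F)$ of a facet $F$ consists of those vertices
of $F$ which are not in the affine hull of the earlier vertices of $F$.
It has $d$ elements and it determines $F$.
We now split it into two parts, each of which still determines $F$.
The proof combines the classical pushing of vertices with the argument
behind the Upper Bound Theorem, in the form given by
Seidel~\cite{Seidel}.

\begin{theorem}
The greedy bases of the facets of $P$ can be written as disjoint unions
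$$ B(F) = B^{+}(F) \cup B^{-}(F) $$
such that both maps $F \longmapsto B^{+}(F)$ and
$F \longmapsto B^{-}(F)$ are injective.
\label{theorem_splitting}
\end{theorem}
\begin{proof}
Place $P$ in $\Rrr^{d}$ with the origin in its interior, and list its
vertices in the given order as $v_{1}, \ldots, v_{z}$.
For a small $\epsilon > 0$ set
$$ \eta_{i} = \epsilon^{z+1-i}
   \qquad \text{and} \qquad
   v'_{i} = v_{i}/(1 + \eta_{i}) . $$
For a facet $F$ let $\varphi$ be the linear functional which equals $1$
on $F$. It is less than $1$ at all the other vertices.
The set $B(F)$ is a linear basis of $\Rrr^{d}$, so there is a linear
functional $\psi$ with $\psi(v_{i}) = \eta_{i}$ for all
$v_{i} \in B(F)$. For these indices we have
$(\varphi + \psi)(v'_{i}) = 1$.

We claim that $(\varphi + \psi)(v'_{j}) < 1$ for all other indices $j$,
provided $\epsilon$ is small enough.
If $v_{j} \notin F$ this holds since $\psi(v_{j}) = O(\epsilon)$.
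If $v_{j} \in F - B(F)$ then $v_{j}$ is a linear combination of elements
$v_{i} \in B(F)$ with $i < j$, with coefficients independent of
$\epsilon$. Hence $\psi(v_{j}) = O(\epsilon \cdot \eta_{j})$, which is
less than $\eta_{j}$. This proves the claim.

Thus for each facet $F$ of $P$ the points $v'_{i}$ with
$v_{i} \in B(F)$ span a hyperplane having all the remaining points
$v'_{j}$ strictly on one side. This is an open condition.
After a further small perturbation we may therefore assume that the
convex hull $P'$ of the points $v'_{i}$ is simplicial, contains the
origin in its interior, and has every set $B(F)$ as the vertex set of a
facet. Here we identify $v_{i}$ with $v'_{i}$.

Let $Q$ be the polar of $P'$, which is a simple polytope.
For the vertex set $T$ of a face of $P'$, let $Q_{T}$ be the
corresponding face of $Q$. Then $u_{F} = Q_{B(F)}$ is a vertex of $Q$,
and it determines $F$.
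The $d$ edges at $u_{F}$ are the faces $Q_{B(F) - \{v\}}$ for
$v \in B(F)$. For $T \subseteq B(F)$, such an edge lies in $Q_{T}$
exactly when $v \notin T$.

Choose a linear height function that separates the vertices of $Q$.
Put $v$ in $B^{+}(F)$ if the edge $Q_{B(F) - \{v\}}$ goes up from
$u_{F}$, and in $B^{-}(F)$ if it goes down.
All edges of the face $Q_{B^{+}(F)}$ at $u_{F}$ go down, so $u_{F}$ is
the highest vertex of this face. Similarly, $u_{F}$ is the lowest vertex
of $Q_{B^{-}(F)}$. Hence either of the two sets determines $u_{F}$, and
so determines $F$.
\end{proof}

\section{The entropy of a facet}

We apply Theorem~\ref{theorem_splitting} to a random order of the
vertices. Using an upper bound theorem on a random sample is the method
of Clarkson and Shor~\cite{Clarkson_Shor}.
That the logarithm of a waiting time in a random sample is governed by
mutual information is familiar from rejection sampling;
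see~\cite{Harsha_et_al}.

\begin{theorem}
Let $V$ and $X$ be the vertex and the facet of a random flag of a
convex polytope of dimension $d \geq 2$. Then
\begin{equation}
   2 \cdot H(X) \leq d \cdot I(V;X) + K_{d} \cdot \log(2 + I(V;X)) ,
\label{equation_entropy_upper_bound}
\end{equation}
where the constant $K_{d}$ depends only on $d$.
\label{theorem_entropy_upper_bound}
\end{theorem}
\begin{proof}
Let $\mu$ be the distribution of $V$, and for a facet $F$ let $\mu_{F}$
be the distribution of $V$ given $X = F$.
The latter is the distribution of the vertex of a random flag of $F$.
Set
$$ \kappa(F)
   = \sum_{v \in F} \mu_{F}(v) \cdot \log \frac{\mu_{F}(v)}{\mu(v)} , $$
where the sum is over the vertices of $F$.
Then $\Eee[\kappa(X)] = I(V;X)$.

Let $W_{1}, W_{2}, \ldots$ be vertices drawn from $\mu$, independently
of each other and of the flag. Almost surely every vertex $v$ occurs in
this sequence. Let $t(v)$ be the index of its first occurrence, and
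order the vertices by these indices.
Let $t_{1}(F) < \cdots < t_{d}(F)$ be the indices of the elements of the
greedy basis $B(F)$. In other words, $t_{r}(F)$ is the first time at
which the sequence contains $r$ affinely independent vertices of $F$.

We claim that every facet $F$ satisfies
\begin{equation}
   \sum_{r=1}^{d} \Eee[\log t_{r}(F)]
   \leq d \cdot (\kappa(F) + 1 + 2 \log d) .
\label{equation_waiting}
\end{equation}
List the vertices of $F$ in weakly increasing order of the ratio
$\mu_{F}(v)/\mu(v)$, and cut the unit interval into consecutive pieces
of lengths $\mu_{F}(v)$. Let $\lambda(s)$ be the ratio of the vertex
whose piece contains~$s$. Then
$$ \int_{0}^{1} \log \lambda(s) \, ds = \kappa(F) . $$
Moreover, the set $U_{s}$ of vertices of $F$ with ratio at most
$\lambda(s)$ satisfies $\mu_{F}(U_{s}) \geq s$.

Fix $r$ and let $s = (r-1)/d + \delta$, where $0 < \delta < 1/d$.
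Let $A$ be the affine hull of at most $r-1$ points.
The facet $F$ has rank $d$, so Theorem~\ref{theorem_spread} gives
$\mu_{F}(A) \leq (r-1)/d$. Hence
$$ \mu(F - A)
   \geq \mu(U_{s} - A)
   \geq \frac{\mu_{F}(U_{s} - A)}{\lambda(s)}
   \geq \frac{\delta}{\lambda(s)} . $$
Now let $A$ be the affine hull of the elements of $B(F)$ found so far.
It follows that each of the $r$ waiting times
$t_{1}(F)$, $t_{2}(F) - t_{1}(F)$, \ldots, $t_{r}(F) - t_{r-1}(F)$
is, conditionally on the past, geometric with mean at most
$\lambda(s)/\delta$.
Thus $\Eee[t_{r}(F)] \leq d \cdot \lambda(s)/\delta$, and by Jensen's
inequality
$$ \Eee[\log t_{r}(F)] \leq \log \lambda(s) + \log d - \log \delta . $$
The average of $-\log \delta$ over the interval $(0,1/d)$ is
$1 + \log d$. Averaging over $\delta$ therefore yields
$$ \Eee[\log t_{r}(F)]
   \leq d \cdot \int_{(r-1)/d}^{r/d} \log \lambda(s) \, ds
        + 1 + 2 \log d . $$
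Summing over $r$ proves the claim.
Since $X$ is independent of the sequence, we obtain
\begin{equation}
   L := \sum_{r=1}^{d} \Eee[\log t_{r}(X)]
   \leq d \cdot (I(V;X) + 1 + 2 \log d) .
\label{equation_L}
\end{equation}

It remains to bound $H(X)$ in terms of $L$.
For a positive integer $t$ let
$w(t) = t^{-1} \cdot (1 + \log t)^{-2}$.
Comparison with an integral gives $\sum_{t \geq 1} w(t) \leq 2$.
Fix the sequence $W_{1}, W_{2}, \ldots$ and split the greedy bases as in
Theorem~\ref{theorem_splitting}.
Distinct facets have distinct sets of indices
$\{t(v) \: : \: v \in B^{+}(F)\}$. Hence
$$ \sum_{F} \prod_{v \in B^{+}(F)} w(t(v))
   \leq \prod_{t \geq 1} (1 + w(t))
   \leq e^{2} . $$
Inequality~\eqref{equation_Gibbs} with these weights reads
$$ H(X)
   \leq 2 + \sum_{F} \Pr(X = F) \cdot
            \sum_{v \in B^{+}(F)}
            \bigl( \log t(v) + 2 \log(1 + \log t(v)) \bigr) . $$
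The same inequality holds with $B^{-}$ in place of $B^{+}$.
When we add the two, every element of $B(F)$ occurs exactly once.
Averaging over the sequence and using the concavity of the logarithm,
we conclude that
$$ 2 \cdot H(X) \leq 4 + L + 2d \cdot \log(1 + L/d) . $$
Together with~\eqref{equation_L} this
proves~\eqref{equation_entropy_upper_bound}.
\end{proof}

\section{The middle face}

We now apply Theorem~\ref{theorem_entropy_upper_bound} to all the
intervals in the face lattice of $P$. Set $\Lambda = \log \fl(P)$.
In this section we write $x \lesssim y$ to mean
$$ x \leq y + K \cdot \log(2 + \Lambda) , $$
where $K$ depends only on the dimension of $P$.

In any interval the mutual information between vertex and facet is at
most $\Lambda$. An interval of rank $\ell$ is the face lattice of a
polytope of dimension $\ell-1$. Hence
Theorems~\ref{theorem_identities}
and~\ref{theorem_entropy_upper_bound} give
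\begin{equation}
   2 \cdot D(a,b) \lesssim (\ell-1) \cdot J(a,b)
   \qquad \text{for } \ell = b-a \geq 3 .
\label{equation_interval}
\end{equation}
This inequality forces $D(a,b)$ to grow at least quadratically as the
interval is extended downwards, with the following consequence.

\begin{theorem}
For $0 \leq a < k$ and $k+3 \leq b \leq n$ we have
$$ (b-a-2) \cdot \frac{D(k,b)}{\binom{b-k-1}{2}} \lesssim J(a,b) . $$
\label{theorem_growth}
\end{theorem}
\begin{proof}
Substituting $J(a,b) = D(a,b) - D(a+1,b)$
into~\eqref{equation_interval} gives
$(\ell-1) \cdot D(a+1,b) \lesssim (\ell-3) \cdot D(a,b)$.
For $\ell \geq 4$ this can be written as
$$ \frac{D(a+1,b)}{\binom{\ell-2}{2}}
   \lesssim
   \frac{D(a,b)}{\binom{\ell-1}{2}} . $$
Apply this with the lower index running through $a, a+1, \ldots, k-1$.
All these intervals have rank at least $4$. Then
use~\eqref{equation_interval} once more:
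$$ (\ell-2) \cdot \frac{D(k,b)}{\binom{b-k-1}{2}}
   \lesssim
   (\ell-2) \cdot \frac{D(a,b)}{\binom{\ell-1}{2}}
   =
   \frac{2 \cdot D(a,b)}{\ell-1}
   \lesssim
   J(a,b) . $$
This is the stated inequality, since $\ell = b-a$.
\end{proof}

\begin{theorem}
Let $P$ be a convex polytope of dimension $2k-1$, where $k \geq 2$.
The middle face $C_{k}$ of a random flag of $P$ satisfies
\begin{equation}
   \frac{3k-2}{4k-4} \cdot \log \fl(P) \lesssim H(C_{k}) .
\label{equation_middle}
\end{equation}
\label{theorem_middle}
\end{theorem}
\begin{proof}
Here $n = 2k$. Set $\beta_{1} = \beta_{2} = 0$ and
$$ \beta_{y} = \frac{D(k,k+y)}{\binom{y-1}{2}}
   \qquad \text{for } 3 \leq y \leq k . $$
Let $\alpha_{1}, \ldots, \alpha_{k}$ be the same quantities for the
polar polytope $P^{*}$. All these numbers are non-negative.
Passing to $P^{*}$ replaces $M(a,b)$ by $M(n-b,n-a)$.
By~\eqref{equation_J} it also replaces $J(a,b)$ by $J(n-b,n-a)$.
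Since $M(k,n) = \sum_{y=1}^{k} D(k,k+y)$, and similarly for $P^{*}$,
the first equality in~\eqref{equation_cut} gives
\begin{equation}
   \Lambda - H(C_{k})
   = M(0,k) + M(k,n)
   = 2 \log 2
     + \sum_{y=1}^{k} \binom{y-1}{2} \cdot (\alpha_{y} + \beta_{y}) .
\label{equation_residue}
\end{equation}

Theorem~\ref{theorem_growth}, applied to $P$ and to $P^{*}$, shows that
for $1 \leq x,y \leq k$,
$$ (x+y-2) \cdot \beta_{y} \lesssim J(k-x,k+y)
   \qquad \text{and} \qquad
   (x+y-2) \cdot \alpha_{x} \lesssim J(k-x,k+y) . $$
The cases $y \leq 2$, respectively $x \leq 2$, hold since $J$ is
non-negative.
Use the first bound when $x < y$, the second when $x > y$, and their
average when $x = y$. The total coefficient of $\beta_{y}$, and likewise
of $\alpha_{y}$, is
$$ \sum_{x=1}^{y-1} (x+y-2) + (y-1) = \frac{(y-1) \cdot (3y-2)}{2} . $$
By the second equality in~\eqref{equation_cut} we obtain
\begin{equation}
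   \sum_{y=1}^{k} \frac{(y-1) \cdot (3y-2)}{2}
                  \cdot (\alpha_{y} + \beta_{y})
   \lesssim H(C_{k}) .
\label{equation_straddle}
\end{equation}
Observe that
$$ (k-2) \cdot (3y-2) - (3k-2) \cdot (y-2) = 4 \cdot (k-y) \geq 0 . $$
Comparing~\eqref{equation_residue} and~\eqref{equation_straddle}
term by term now yields
$$ (3k-2) \cdot (\Lambda - H(C_{k})) \lesssim (k-2) \cdot H(C_{k}) , $$
which rearranges to~\eqref{equation_middle}.
\end{proof}

\begin{theorem}
For every $d \geq 1$ there is a constant $c_{d}$ such that every convex
$d$-dimensional polytope $P$ satisfies
$$ \fl(P) \leq c_{d} \cdot \fmid(P)^{4/3} . $$
\label{theorem_main}
\end{theorem}
\begin{proof}
The case $d=1$ is trivial. Suppose that $d = 2k-1$ with $k \geq 2$.
The face $C_{k}$ takes $\fmid(P)$ values, so
$H(C_{k}) \leq \log \fmid(P)$. Since
$$ \frac{3k-2}{4k-4} = \frac{3}{4} + \frac{1}{4k-4} , $$
Theorem~\ref{theorem_middle} gives
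$$ \frac{3}{4} \cdot \Lambda
   \leq \log \fmid(P)
        + \left( K \cdot \log(2+\Lambda) - \frac{\Lambda}{4k-4} \right) . $$
The expression in parentheses is bounded above for $\Lambda \geq 0$
by a constant depending only on $d$. This proves the theorem in odd
dimensions.

For $d = 2k-2$ apply the odd case to the pyramid $\Pyr(P)$.
Its faces of dimension $k-1$ are the faces of $P$ of dimension $k-1$ and
the pyramids over the faces of $P$ of dimension $k-2$.
Hence $\fmid(\Pyr(P)) = \fmid(P)$. Since $P$ is a facet of $\Pyr(P)$,
we also have $\fl(P) \leq \fl(\Pyr(P))$.
\end{proof}

\begin{corollary}
For a convex $d$-dimensional polytope $P$, every entry of the flag
$f$-vector, every entry of the flag $h$-vector and every coefficient of
the $\cd$-index is at most $c_{d} \cdot \fmid(P)^{4/3}$.
Furthermore, coefficient by coefficient,
$$ [d+1]! \leq \Theta(\Psi(P))
          \leq c_{d} \cdot \fmid(P)^{4/3} \cdot [d+1]! . $$
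\end{corollary}
\begin{proof}
Every chain of faces extends to a complete flag, so each entry of the
flag $f$-vector is at most $\fl(P)$.
The $\cd$-index of a polytope has non-negative
coefficients~\cite{Stanley}. Hence the flag $h$-vector is non-negative,
and each $\cd$-coefficient is at most one of its entries.
The entries of the flag $h$-vector sum to $\fl(P)$, and so do the
coefficients of $\Theta(\Psi(P))$.
The upper bounds now follow from Theorem~\ref{theorem_main}, since every
power $q^{i}$ with $0 \leq i \leq \binom{d+1}{2}$ occurs in $[d+1]!$.
The lower bound is known: the simplex minimizes the
$\cd$-index~\cite{Billera_Ehrenborg}, and $\Theta$ maps the $\cd$-index
of the simplex to $[d+1]!$; see~\cite{Ehrenborg_Readdy}.
\end{proof}

\section{Joins of polygons}

One family of polytopes shows that the constants in both of our entropy
inequalities are sharp. Let $P$ be the join of $g$ polygons, each with
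$p$ vertices, where $g$ is even. Its face lattice is the Cartesian
product of the face lattices of the polygons.
It has rank $n = 3g$, and we write $n = 2k$ and $d = n-1$.

\begin{theorem}
For fixed $g$, as $p$ tends to infinity, a random flag of this join
satisfies
\begin{align*}
   2 \cdot H(C_{n-1}) & = d \cdot I(C_{1};C_{n-1}) + O(1)
                        = 2 \log p + O(1) , \\
   H(C_{k}) & = \frac{3k}{4k-2} \cdot \log \fl(P) + O(1) .
\end{align*}
Hence the factor $d$ in~\eqref{equation_entropy_upper_bound} cannot be
lowered in these dimensions, and no constant larger than $3/4$ can
replace the fraction in~\eqref{equation_middle} for all $k$.
\label{theorem_sharp}
\end{theorem}
\begin{proof}
A random flag of the join consists of a random flag in each polygon,
together with a uniformly random way of interleaving their steps,
three steps for each polygon.
Up to a bounded factor, $\fl(C_{a},C_{b})$ equals $p^{j}$, where $j$ is
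the number of polygons having all three steps between the ranks $a$
and $b$. Thus
$$ M(a,b) = g \cdot \frac{\binom{b-a}{3}}{\binom{n}{3}} \cdot \log p
            + O(1) . $$
This gives $D(0,n) = \log p + O(1)$ and
$J(0,n) = (2/d) \cdot \log p + O(1)$.
Furthermore, $2 \binom{k}{3}/\binom{2k}{3} = (k-2)/(4k-2)$.
Both identities now follow from Theorem~\ref{theorem_identities}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{theorem_sharp} does not say that the exponent $4/3$
in~\eqref{equation_main} is sharp.
The join of $g$ polygons has on the order of $p^{g}$ flags and also on
the order of $p^{g}$ middle faces. For large $p$, almost all of these
faces meet every polygon in a vertex or an edge. When $g$ is large,
only a small proportion of the flags pass through such a face.
Thus $4/3$ is the limit of what the entropy of the middle face of a
uniformly random flag can give. Is there another distribution on flags
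which leads to B\'ar\'any's exponent $1$?

The statements of Theorems~\ref{theorem_entropy_upper_bound}
and~\ref{theorem_main} involve only the face lattice, whereas the greedy
bases use the coordinates of the vertices. It would be interesting to
know whether these two theorems extend to Gorenstein* lattices.

\newcommand{\journal}[6]{{\sc #1,} #2, {\it #3} {\bf #4} (#5), #6.}
\newcommand{\preprint}[3]{{\sc #1,} #2, preprint #3.}
\newcommand{\book}[4]{{\sc #1,} #2, #3, #4.}

\end{document}
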